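\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=1.08in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\ddc}{dd^c}
\newcommand{\J}{\mathcal J}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\ff}{\mathfrak f}

\begin{document}

\title[An elementary proof of the exact decay formula]
{An elementary proof of the exact decay formula for Arnold
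multiplicities under twisted K\"ahler--Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qin computed the local Arnold multiplicities of the maximal weak twisted
K\"ahler--Ricci flow starting from a simple normal crossings divisor,
assuming that a Zariski positive part is semipositive.  His formula
answers a question of Di Nezza--Guedj--Lu in the negative.
We give a short proof of the formula in full generality.
The potential is bounded from above by Jensen's inequality and the
sub-mean value inequality, and from below by one explicit barrier.
We solve no elliptic Monge--Amp\`ere equation, and we use neither
full-mass currents nor any earlier estimate on the singularities of the
flow.  Both bounds hold at all times and without the semipositivity
assumption.  On surfaces they determine the multiplicities for every
$t>0$.
\end{abstract}

\subjclass[2020]{32U05, 32U25, 32W20, 14C20, 53E30.}
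\keywords{Twisted K\"ahler--Ricci flow, Arnold multiplicity,
divisorial Zariski decomposition, cone metric.}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

The K\"ahler--Ricci flow can be started from a closed positive current.
Logarithmic poles of the current survive for a while, and one would like
to know their size at each time.  A convenient measure of the pole of a
quasi-plurisubharmonic (quasi-psh) function $u$ at a point $x$ is the
\emph{local Arnold multiplicity}
\[
 \lambda(u,x)=
 \bigl(\sup\{q>0:\ee^{-qu}\text{ is integrable near }x\}\bigr)^{-1},
 \qquad 1/\infty=0.
\]
We write $\lambda(u)=\sup_x\lambda(u,x)$.  Throughout, $(X,\omega)$ is a
compact K\"ahler manifold of dimension $n\ge1$, with a smooth positive
volume form $dV_X$.  Given $\varphi_0\in\PSH(X,\omega)$, we denote by
$(\varphi_t)$ the maximal weak solution of
\begin{equation}\label{eq:flow}
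 (\omega+\ddc\varphi_t)^n=\ee^{\dot\varphi_t}dV_X,
 \qquad \ddc=\frac{\sqrt{-1}}{\pi}\partial\bar\partial,
\end{equation}
with initial value $\varphi_0$.  This is the potential form of the
K\"ahler--Ricci flow twisted by $\operatorname{Ric}(dV_X)$.

The maximal solution was constructed by Guedj--Zeriahi \cite{GZ17} and
studied further by Di Nezza--Lu \cite{DNL17}.  For $\lambda(\varphi_0)>0$,
Di Nezza--Guedj--Lu \cite[Theorem~1.9]{DGL26a} obtained the bounds
\[
 \bigl(\lambda(\varphi_0,x)-t\bigr)_+\le\lambda(\varphi_t,x)
 \le\lambda(\varphi_0,x)\Bigl(1-\frac t{\lambda(\varphi_0)}\Bigr)_+,
\]
where $s_+=\max\{s,0\}$.  They showed that the left inequality is an
equality on curves, and raised the following problem
\cite[Question~1.10]{DGL26a}.

\begin{question}\label{q:DGL}
Is $\lambda(\varphi_t,x)$ always equal to $(\lambda(\varphi_0,x)-t)_+$?
\end{question}

Qin \cite{Qin26} showed that the answer is no in each dimension $n\ge2$,
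and found the correct value for a class of divisorial initial data.
The purpose of this paper is to prove his exact formula by elementary
means.

\subsection*{Main results}
Theorems~\ref{thm:example}--\ref{thm:nonlocal} below are
\cite[Theorems~1.1--1.3]{Qin26}.  We write $[D]$ for the current of a
divisor $D$ and $\{D\}$ for its class.  On the Hirzebruch surface
$\FF_e$, let $S$ be the section with $S^2=-e$ and let $\ff$ be the class
of a fibre.  The first theorem is the counterexample to
Question~\ref{q:DGL}.

\begin{theorem}[Qin]\label{thm:example}
Let $X=\FF_e$ with $e\ge2$, let $F_1$ be a fibre, and let $\omega$ be a
K\"ahler form in $\{S\}+(e+1)\ff$.  If
$\omega+\ddc\varphi_0=[S]+(e+1)[F_1]$, then $\varphi_0$ has analytic
singularities and, whatever the volume form $dV_X$,
\[
 \lambda(\varphi_t,x)=\frac12-\frac te>\Bigl(\frac12-t\Bigr)_+
 =\bigl(\lambda(\varphi_0,x)-t\bigr)_+
 \qquad(x\in S\setminus F_1,\ 0<t<e/2).
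\]
\end{theorem}

It is a special case of the main theorem.  Let $D=D_1+\dots+D_r$, with
$r\ge1$, be a reduced simple normal crossings (SNC) divisor on $X$, and
consider initial data with
\begin{equation}\label{eq:initial}
 \omega+\ddc\varphi_0=\sum_{i=1}^rm_i[D_i],\qquad m_i\in(0,\infty).
\end{equation}

\begin{theorem}[Qin]\label{thm:exact}
Assume \eqref{eq:initial}.  The class $\beta=\sum_i\{D_i\}$ is big, and
in its divisorial Zariski decomposition $\beta=P+\{N\}$ one has
$N=\sum_i\eta_iD_i$ with $0\le\eta_i<1$.  If $P$ contains a smooth
semipositive form, then
\begin{equation}\label{eq:exact}
 \lambda(\varphi_t,x)=
 \max\bigl(\{0\}\cup\{m_i/2-t(1-\eta_i):x\in D_i\}\bigr)
\end{equation}
for all $x\in X$ and all $0<t<\tau_Z:=\min_i\frac{m_i}{2(1-\eta_i)}$.
\end{theorem}

The numbers $\eta_i$ depend on the whole divisor.  As a result, the rate
of decay at a point cannot be read from the initial current near that
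point.

\begin{theorem}[Qin]\label{thm:nonlocal}
Let $M\ge2$ be an integer and let $a>0$.  On some $\FF_e$ with
$e\ge M+2$ one can find $\omega$, $dV_X$, a point $x\in S$, and
$\omega$-psh functions $\varphi_0^{(1)},\dots,\varphi_0^{(M)}$ with
analytic singularities, with the following properties.  Each current
$\omega+\ddc\varphi_0^{(j)}$ equals $a[S]$ near $x$, the number
$\lambda(\varphi_0^{(j)})$ is independent of $j$, and
\[
 \lambda(\varphi_t^{(j)},x)=\frac a2-\frac{j+1}e\,t
 \qquad(1\le j\le M,\ 0<t<a/2).
\]
\end{theorem}

We deduce these results from a pair of estimates in which no Zariski
decomposition appears.  Let $\ell\le0$ be the logarithm of the norm of
the canonical section of $\mathcal O_X(D)$ in a smooth Hermitian metric.

\begin{theorem}\label{thm:bounds}
Assume \eqref{eq:initial}, and let $t>0$ be arbitrary.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
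\item There is a constant $C$ such that
$\varphi_t\le\varphi_0-2t\ell+C$ on $X\setminus D$.
\item Let $v\in\PSH(X,\omega)$ satisfy $v\le\varphi_0-2t\ell+C'$ on
$X\setminus D$ for some $C'$.  Then for each $\eps>0$ there is a constant
$C_\eps$ such that $\varphi_t\ge v+\eps\ell-C_\eps$.
\end{enumerate}
\end{theorem}

Thus, up to an arbitrarily small pole along $D$, the function $\varphi_t$
is the least singular $\omega$-psh function that obeys the bound in (i).
Theorem~\ref{thm:bounds} also shows that $P$ need only be nef in
Theorem~\ref{thm:exact}, and on surfaces it gives a formula for all
$t>0$; see Corollary~\ref{cor:later}.

\subsection*{Relation to prior work and proof strategy}
In \cite{Qin26}, the inequality $\ge$ in \eqref{eq:exact} is derived from
\cite[Theorem~1.9]{DGL26a} with the help of the theorems of Siu and
Skoda.  That theorem in turn rests on equisingular approximation, log
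resolutions and a comparison principle for singular supersolutions.
For the inequality $\le$, Qin solves a Monge--Amp\`ere equation with log
canonical poles in the big class $\beta$ \cite[Theorem~3.4]{DGL26a}.  He
then obtains smoothness of the solution off $D$ from \cite{BG14}, and
controls its Lelong numbers through the theory of full-mass currents
\cite{BEGZ10,DDL18}.  Our proof of Theorem~\ref{thm:exact} replaces both
chains of argument.  Apart from basic properties of psh functions, it
uses the definition of the flow and the fact that a positive current
dominates the negative part of its class.

Bounds of the form (i) were proved with supersolutions in
\cite[Lemma~1.7]{DGL26a} and \cite[Lemma~2.4]{DGL26b}.  We observe
instead that $\ee^{(\varphi_t-\varphi_0)/t}$ is integrable, by Jensen's
inequality in the time variable.  This function is psh off $D$, so the
sub-mean value inequality gives (i).

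For (ii) we use a barrier that is affine in $t$ up to the term
$nt\log t$.  Barriers of this shape go back to \cite[Lemma~2.9]{GZ17}.
The device of losing $\eps$ in the order of the pole, so that the
auxiliary potential is bounded, appears for curves in
\cite[Lemma~2.1]{DGL26a}; compare the conic solutions in
\cite[Example~2.6]{DGL26b}.  A related lower bound, under an
integrability hypothesis, is proved by capacity estimates in
\cite[Theorem~3.2]{DNL17}.  The barriers just cited are built from
solutions of elliptic equations.  Ours is built from $v$, $\varphi_0$ and
the potential of the standard model cone metric \cite{Don12,CGP13}.

From \cite{Qin26} we keep the examples, the proof that $\eta_i<1$, and
the idea of applying the Zariski decomposition to the residual class
$2t\beta$.  As Qin points out, the resulting extra divisorial terms were
anticipated in \cite[Remark~4.8]{DGL26a}.

Section~\ref{sec:prelim} fixes notation.  Section~\ref{sec:upper} proves
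(i), and Section~\ref{sec:exact} proves (ii) and Theorem~\ref{thm:exact}.
Sections~\ref{sec:Hirzebruch} and~\ref{sec:applications} contain the
examples and further consequences.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation and conventions}
We may assume that $X$ is connected.  Given \eqref{eq:initial}, let
$\ell_i=\log|s_i|_{h_i}$, where $s_i$ is the canonical section of
$\mathcal O_X(D_i)$ and $h_i$ is a smooth metric scaled so that
$\ell_i\le0$.  By the Poincar\'e--Lelong formula,
$\ddc\ell_i=[D_i]-\theta_i$ for a smooth form $\theta_i\in\{D_i\}$.  Put
\[
 \Omega=X\setminus D,\qquad \ell=\sum_i\ell_i,\qquad
 \theta=\sum_i\theta_i,\qquad m=\max_im_i.
\]
Other metrics change $\ell$ by a bounded function, which does not affect
Theorem~\ref{thm:bounds}.  The letter $C$ denotes a constant that may
change from line to line.

Near a point $x$ we number the components through $x$ as
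$D_1,\dots,D_k$, with $k\ge0$.  Coordinates centred at $x$ are
\emph{adapted} if $D_i=\{z_i=0\}$ for $i\le k$ and the chart meets no
other component.  Then $\ell_i-\log|z_i|$ is smooth for $i\le k$.
A function has \emph{analytic singularities} if it is locally of the form
$c\log\sum_p|f_p|^2+g$, with $c>0$, finitely many holomorphic $f_p$, and
$g$ smooth.

We use two standard facts about a quasi-psh function $u$ and a smooth
closed real $(1,1)$-form $\gamma$.
\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=3em]
\item\label{F:poles}
If $\gamma+\ddc u\ge\sum_ic_i[D_i]$ on $X$, then $u-\sum_ic_i\ell_i$
extends from $\Omega$ to a quasi-psh function on $X$, so it is bounded
above.  If equality holds, this function is smooth.
\item\label{F:max}
If $\ddc u\ge\gamma$ near $x$ and $u$ has a local maximum at $x$, then
$\gamma(x)\le0$.
\end{enumerate}
The first follows from the Poincar\'e--Lelong formula.  For the second,
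write $\gamma=\ddc g$ near $x$.  Since $u-g$ is psh and $u\le u(x)$, the
mean of $g$ on any small circle centred at $x$ in a complex line is at
most $g(x)$.  Taylor's formula then gives $\ddc g(x)\le0$.

By \ref{F:poles}, the function $\varphi_0-\sum_im_i\ell_i$ is smooth on
$X$.  In particular $\varphi_0$ is smooth on $\Omega$, equals $-\infty$
on $D$, and satisfies $\varphi_0\ge m\ell-C$.

\subsection{Lelong numbers and Arnold multiplicities}
The Lelong number $\nu_x(u)$ is normalized by $\nu_0(\log|z|)=1$.  For
$q>0$, the multiplier ideal $\J(qu)$ consists of the holomorphic germs
$f$ for which $|f|^2\ee^{-qu}$ is locally integrable.

\begin{lemma}[SNC invariants]\label{lem:SNC}
Let $u$ be quasi-psh on $X$ and let $c_i\ge0$.  Suppose that for every
$\eps>0$,
\begin{equation}\label{eq:sandwich}
 \sum_i(c_i+\eps)\ell_i-C_\eps\le u\le\sum_ic_i\ell_i+C
 \qquad\text{on }\Omega.
\end{equation}
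Then, for all $x\in X$ and $q>0$,
\[
 \lambda(u,x)=\max\bigl(\{0\}\cup\{c_i/2:x\in D_i\}\bigr),\quad
 \nu_x(u)=\sum_{i:\,x\in D_i}c_i,\quad
 \J(qu)=\mathcal O_X\Bigl(-\sum_i\lfloor qc_i/2\rfloor D_i\Bigr).
\]
\end{lemma}

\begin{proof}
In adapted coordinates, consider first the model
$\sum_{i\le k}c_i\log|z_i|$.  Its Lelong number is $\sum_{i\le k}c_i$.
By Parseval's formula and polar coordinates,
$|f|^2\prod_{i\le k}|z_i|^{-qc_i}$ is integrable near $0$ exactly when
every monomial $z^p$ occurring in $f$ satisfies $2p_i-qc_i>-2$, that is,
$p_i\ge\lfloor qc_i/2\rfloor$, for $i\le k$.  This gives the ideal of the
model, and the case $f=1$ gives its Arnold multiplicity.
The three invariants are monotone in $u$ and ignore bounded terms, and
the three formulas are right-continuous in the $c_i$.  Let
$\eps\downarrow0$ in \eqref{eq:sandwich}.
\end{proof}

\subsection{Divisorial Zariski decompositions}
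A real $(1,1)$-class $\alpha$ that contains a closed positive current has
a divisorial Zariski decomposition $\alpha=P(\alpha)+\{N(\alpha)\}$,
where $N(\alpha)$ is an effective real divisor \cite[\S3]{Bou04}.  For
Theorem~\ref{thm:exact} we need only its basic property:
\begin{equation}\label{eq:domination}
 T\ge[N(\alpha)]\quad\text{for each closed positive current }T\in\alpha.
\end{equation}
The class is \emph{big} if it contains a current that dominates a
K\"ahler form.  In the examples we also use that, on a surface, the
decomposition is the classical one \cite[\S4]{Bou04}.  It is the unique
decomposition in which $P(\alpha)$ is nef, $N(\alpha)$ is effective, and
the components of $N(\alpha)$ are orthogonal to $P(\alpha)$ and have
negative definite intersection matrix.

\subsection{Maximal weak solutions}
Let $\varphi_{0,j}$ be smooth strictly $\omega$-psh functions decreasing
to $\varphi_0$; see \cite{BK07}.  Equation \eqref{eq:flow} has a unique
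smooth strictly $\omega$-psh solution $\varphi_{t,j}$ on
$[0,\infty)\times X$ with initial value $\varphi_{0,j}$ \cite{Cao85}.
These solutions decrease with $j$.  Their limit
$\varphi_t\in\PSH(X,\omega)$ does not depend on the approximation, and is
by definition the \emph{maximal weak solution} \cite{GZ17}.  We use no
regularity property of this limit.

\section{A short proof of divisorial persistence}
\label{sec:upper}

The upper bound for $\varphi_t$ comes from the conservation of volume
along the smooth flows.

\begin{lemma}\label{lem:Jensen}
For every $\varphi_0\in\PSH(X,\omega)$ and every $t>0$,
\[
 \int_X\ee^{(\varphi_t-\varphi_0)/t}\,dV_X\le\int_X\omega^n.
\]
\end{lemma}

\begin{proof}
The function $(\varphi_{t,j}-\varphi_{0,j})/t$ is the mean of
$\dot\varphi_{s,j}$ over $s\in[0,t]$.  Jensen's inequality,
\eqref{eq:flow} and Stokes' theorem give
\[
 \int_X\ee^{(\varphi_{t,j}-\varphi_{0,j})/t}\,dV_X
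 \le\frac1t\int_0^t\!\!\int_X\ee^{\dot\varphi_{s,j}}\,dV_X\,ds
 =\frac1t\int_0^t\!\!\int_X(\omega+\ddc\varphi_{s,j})^n\,ds
 =\int_X\omega^n.
\]
Since $\varphi_0$ is finite almost everywhere, Fatou's lemma applies as
$j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}\textup{(i)}]
On $\Omega$ we have $\ddc\varphi_0=-\omega$.  Hence
$u=(\varphi_t-\varphi_0)/t$ is psh on $\Omega$, and so is $\ee^u$.  Take
adapted coordinates on a neighbourhood of the closure of the polydisc
$U=\{\max_p|z_p|<2\}$.  Let $z\in\Omega$ satisfy $\max_p|z_p|<1$.  The
open polydisc with centre $z$ and radii $|z_1|,\dots,|z_k|,1,\dots,1$
lies in $U\cap\Omega$.  The sub-mean value inequality on this polydisc
and Lemma~\ref{lem:Jensen} give
\[
 \pi^n|z_1\cdots z_k|^2\,\ee^{u(z)}
 \le\int_{U\cap\Omega}\ee^u\,dV_{\rm eucl}\le C.
\]
So $u+2\ell$ is bounded above on the part of $\Omega$ in the unit
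polydisc.  Finitely many such polydiscs cover $X$.
\end{proof}

\section{Exact local invariants from an explicit barrier}
\label{sec:exact}

We shall obtain Theorem~\ref{thm:exact} in the following more precise
form, which includes the endpoint $t=\tau_Z$.

\begin{proposition}\label{prop:potential}
In the situation of Theorem~\ref{thm:exact}, with $P$ containing a smooth
semipositive form, let $0<t\le\tau_Z$ and put $a_i(t)=m_i-2t(1-\eta_i)$.
Then for every $\eps>0$,
\begin{equation}\label{eq:potential}
 \sum_i(a_i(t)+\eps)\ell_i-C_\eps\le\varphi_t\le\sum_ia_i(t)\ell_i+C
 \qquad\text{on }\Omega.
\end{equation}
\end{proposition}

\subsection{The model cone metric}
The next lemma is the usual volume estimate for the model metric with
small cone angle along $D$.

\begin{lemma}\label{lem:cone}
For every sufficiently small $\eps>0$, the continuous function
$\rho=\sum_i\ee^{\eps\ell_i}$ on $X$ has the following property.  The
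form $\kappa=\omega+\ddc\rho$ is K\"ahler on $\Omega$, and for some
constant $C_1$,
\[
 \kappa^n\ge\ee^{-(2-\eps)\ell-C_1}\,dV_X\qquad\text{on }\Omega.
\]
\end{lemma}

\begin{proof}
On $\Omega$ put
$\gamma_i=\frac{\sqrt{-1}}\pi\partial\ell_i\wedge\bar\partial\ell_i\ge0$.
Since $0<\ee^{\eps\ell_i}\le1$, for small $\eps$ we have
\[
 \kappa=\omega-\eps\sum_i\ee^{\eps\ell_i}\theta_i
        +\eps^2\sum_i\ee^{\eps\ell_i}\gamma_i
 \ge\frac\omega2+\eps^2\sum_i\ee^{\eps\ell_i}\gamma_i.
\]
Fix $x\in X$ and adapted coordinates.  All terms in the $n$-th power of
the right side are nonnegative.  Keeping only one of them, we find $c>0$
such that, on $\Omega$ near $x$,
\[
 \kappa^n\ge c\,|z_1\cdots z_k|^{\eps-2}\,
 (|z_1|^2\gamma_1)\wedge\dots\wedge(|z_k|^2\gamma_k)\wedge\omega^{n-k}.
\]
For $i\le k$ write $\ell_i=\log|z_i|+g_i$ with $g_i$ smooth.  Then
$2z_i\partial\ell_i=dz_i+2z_i\partial g_i$.  Hence $|z_i|^2\gamma_i$
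extends smoothly across $D$, with value
$\frac{\sqrt{-1}}{4\pi}dz_i\wedge d\bar z_i$ at $x$.  The wedge product
above is therefore a smooth positive volume form near $x$.  This proves
the estimate near $x$, and $X$ is compact.
\end{proof}

\subsection{The comparison argument}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}\textup{(ii)}]
Call the given time $\tau$, so that $v\le\varphi_0-2\tau\ell+C'$.  Fix
$\eps\in(0,1)$ so small that $\eps m\le\tau$ and Lemma~\ref{lem:cone}
applies.  Form the convex combination
\[
 \psi=(1-\eps)v+(\eps-\eps^2)\varphi_0+\eps^2\rho.
\]
It is upper semicontinuous on $X$ and equals $-\infty$ on $D$.  On
$\Omega$ we have
$\psi-\varphi_0=(1-\eps)(v-\varphi_0)+\eps^2(\rho-\varphi_0)$.  Using
$\varphi_0\ge m\ell-C$, $\ell\le0$ and
$2(1-\eps)\tau+\eps^2m\le(2-\eps)\tau$, we get a constant $C_2$ with
\begin{equation}\label{eq:psi}
 \frac{\psi-\varphi_0}\tau\le-(2-\eps)\ell+C_2,
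 \qquad \omega+\ddc\psi\ge\eps^2\kappa
 \qquad\text{on }\Omega.
\end{equation}
Choose $A>C_1+C_2+n-n\log(\eps^2/\tau)$, and for $0\le t\le\tau$ set
\[
 \Psi_t=\Bigl(1-\frac t\tau\Bigr)\varphi_0+\frac t\tau\,\psi
        +nt\log t-At,
\]
with the convention $0\cdot(-\infty)=0$.  We claim that
$\Psi_t\le\varphi_{t,j}$ for every $j$.

The functions $\varphi_0$ and $\psi$ are upper semicontinuous and bounded
above.  Hence $\Psi_t-\varphi_{t,j}$ is upper semicontinuous on
$[0,\tau]\times X$, and attains its maximum at some point $(t,x)$.
Suppose that this maximum is positive.  Then $t>0$, because
$\Psi_0=\varphi_0\le\varphi_{0,j}$.  It follows that $\psi(x)>-\infty$,
so $x\in\Omega$.  The left time derivative of $\Psi_t-\varphi_{t,j}$ at
$(t,x)$ is nonnegative, so the first inequality in \eqref{eq:psi} gives
\[
 \dot\varphi_{t,j}(x)\le-(2-\eps)\ell(x)+n\log t+C_2+n-A.
\]
By the second inequality, $\omega+\ddc\Psi_t\ge(t\eps^2/\tau)\kappa$ near
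$x$.  Applying \ref{F:max} to $\Psi_t-\varphi_{t,j}$, we get
$\omega+\ddc\varphi_{t,j}\ge(t\eps^2/\tau)\kappa$ at $x$.  Then
\eqref{eq:flow} and Lemma~\ref{lem:cone} give
\[
 \dot\varphi_{t,j}(x)\ge-(2-\eps)\ell(x)+n\log t+n\log(\eps^2/\tau)-C_1.
\]
These two bounds contradict the choice of $A$, and the claim follows.

Now take $t=\tau$ and let $j\to\infty$.  Since $v$ and $\varphi_0$ are
bounded above and $\rho\ge0$,
\[
 \varphi_\tau\ge\psi-C\ge v+\eps\varphi_0-C\ge v+\eps m\ell-C.
\]
As $\eps$ can be arbitrarily small and $\ell\le0$, this proves (ii).
\end{proof}

\subsection{Proof of the exact formula}

\begin{proof}[Proof of Theorem~\ref{thm:exact} and
Proposition~\ref{prop:potential}]
\textit{Step 1. The negative part.}
By \eqref{eq:initial}, $\{\omega\}=\sum_im_i\{D_i\}$.  So $\beta$
contains the current $\omega/m+\sum_i(1-m_i/m)[D_i]$, and is big.  This
current dominates $[N]$ by \eqref{eq:domination}.  Hence
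$N=\sum_i\eta_iD_i$ with $0\le\eta_i\le1-m_i/m<1$.

\smallskip
\noindent\textit{Step 2. The upper bound.}
On $\Omega$, the function $w=(\varphi_t-\varphi_0)/(2t)+\ell$ satisfies
\[
 \theta+\ddc w=\frac1{2t}(\omega+\ddc\varphi_t)\ge0.
\]
It is bounded above by Theorem~\ref{thm:bounds}(i), so it extends across
$D$ to a $\theta$-psh function \cite[Chapter~I, Theorem~5.24]{Dem12}.
Since $\theta\in\beta$, \eqref{eq:domination} and \ref{F:poles} give
$w\le\sum_i\eta_i\ell_i+C$.  This is the upper bound in
\eqref{eq:potential}.

\smallskip
\noindent\textit{Step 3. The lower bound.}
Let $\theta_P\in P$ be smooth and semipositive.  For $0<t\le\tau_Z$ all
the $a_i(t)$ are nonnegative.  Thus $\sum_ia_i(t)[D_i]+2t\theta_P$ is a
positive current in the class
$\{\omega\}-2t(\beta-\{N\})+2tP=\{\omega\}$.  Write it as
$\omega+\ddc v$ with $v\in\PSH(X,\omega)$.  By \ref{F:poles},
$v-\sum_ia_i(t)\ell_i$ is smooth.  As $a_i(t)\ge m_i-2t$ and
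$\ell_i\le0$, we have $v\le\varphi_0-2t\ell+C$.
Theorem~\ref{thm:bounds}(ii) now gives the lower bound in
\eqref{eq:potential}.

Formula \eqref{eq:exact} follows from \eqref{eq:potential} and
Lemma~\ref{lem:SNC}.
\end{proof}

\begin{remark}[The other invariants]
Lemma~\ref{lem:SNC} also gives
\[
 \nu_x(\varphi_t)=\sum_{i:\,x\in D_i}a_i(t),\qquad
 \J(q\varphi_t)=
 \mathcal O_X\Bigl(-\sum_i\lfloor qa_i(t)/2\rfloor D_i\Bigr),
\]
as in \cite[Proposition~4.1 and Corollary~6.2]{Qin26}.  The mass identity
in that proposition is not needed above, but it can be recovered as well.
Let $v$ be as in Step~3 and let $0<\sigma<1$.  Since $a_i(t)<m_i$,
\eqref{eq:potential} gives
$(1-\sigma)v+\sigma\varphi_0-C_\sigma\le\varphi_t\le v+C$.  On $\Omega$,
the currents of the two outer potentials are $2t(1-\sigma)\theta_P$ and
$2t\theta_P$.  Among $\omega$-psh functions that are locally bounded on
$\Omega$, a less singular function has at least as much non-pluripolar
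mass \cite[Theorem~1.16]{BEGZ10}.  Letting $\sigma\downarrow0$ yields
$\int_X\langle(\omega+\ddc\varphi_t)^n\rangle=(2t)^nP^n$.
\end{remark}

\section{Hirzebruch surfaces}
\label{sec:Hirzebruch}

We now specialize to the examples of \cite[Section~5]{Qin26}.  On $\FF_e$
one has $\{S\}\cdot\ff=1$ and $\ff^2=0$.  If $F$ is a fibre and $p$ is an
integer, the divisor $S+pF$ is base-point-free for $p\ge e$ and ample for
$p>e$ \cite[Chapter~V, Theorem~2.17]{Har77}.  Pulling back Fubini--Study
forms shows that $H=\{S\}+e\ff$ and $\ff$ contain smooth semipositive
forms.

\begin{corollary}[Qin]\label{cor:Hirzebruch}
Let $F_1,\dots,F_k$, with $k\ge1$, be distinct fibres of $\FF_e$, where
$e\ge2$.  Suppose that $\omega+\ddc\varphi_0=a[S]+\sum_ib_i[F_i]$ with
$a,b_i>0$, and put $\mu=\min\{k/e,1\}$.  For
$0<t<\frac12\min\{a/\mu,b_1,\dots,b_k\}$,
\[
 \lambda(\varphi_t,x)=
 \max\bigl(\{0\}\cup\{a/2-\mu t:x\in S\}\cup\{b_i/2-t:x\in F_i\}\bigr).
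\]
\end{corollary}

\begin{proof}
The divisor $S+\sum_iF_i$ is SNC, and its class is
\[
 \beta=\{S\}+k\ff=\bigl(\mu H+(k-e)_+\ff\bigr)+(1-\mu)\{S\}.
\]
The first summand contains a smooth semipositive form.  If $k\ge e$, the
second summand vanishes.  If $k<e$, the first summand is $\mu H$, and we
have $H\cdot\{S\}=0$ and $S^2<0$.  In both cases this is the Zariski
decomposition, with $N=(1-\mu)S$.  Apply Theorem~\ref{thm:exact}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
If $f_S$ and $f_1$ are local equations of $S$ and $F_1$, then
$\varphi_0-\log|f_Sf_1^{e+1}|$ is smooth.  So $\varphi_0$ has analytic
singularities, and $\lambda(\varphi_0,x)=1/2$ for $x\in S\setminus F_1$.
Corollary~\ref{cor:Hirzebruch} with $k=a=1$ and $b_1=e+1$ gives
$\lambda(\varphi_t,x)=1/2-t/e$ for $0<t<e/2$.  This number is positive,
and it exceeds $1/2-t$ because $e\ge2$.
\end{proof}

\section{Nonlocality, products, and later times}
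\label{sec:applications}

The first two constructions in this section are those of
\cite[Sections~6 and~7]{Qin26}.

\begin{proof}[Proof of Theorem~\ref{thm:nonlocal}]
Take $e=M+2$ and $L=(M+1)!$.  Since $2L>e$, the class $a(\{S\}+2L\ff)$
contains a K\"ahler form $\omega$.  Fix any $dV_X$, distinct fibres
$F_0,\dots,F_M$, and a point $x\in S$ on none of them.  For $1\le j\le M$
choose $\varphi_0^{(j)}\in\PSH(X,\omega)$ with
\[
 \omega+\ddc\varphi_0^{(j)}
 =a\Bigl([S]+L[F_0]+\frac Lj\sum_{p=1}^j[F_p]\Bigr).
\]
The divisor in parentheses has integer coefficients, so $\varphi_0^{(j)}$
has analytic singularities.  The current equals $a[S]$ near $x$, and
$\lambda(\varphi_0^{(j)})=aL/2$ by Lemma~\ref{lem:SNC}.
Corollary~\ref{cor:Hirzebruch} applies with $k=j+1$ and $\mu=(j+1)/e<1$.
Its time interval contains $(0,a/2)$, because every weight is at least
$a$.
\end{proof}

\begin{remark}[Higher dimensions]
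Let $n>2$ and let $\omega'$ be a K\"ahler form on $\PP^{n-2}$.  Starting
from the data of Theorem~\ref{thm:example}, equip
$\FF_e\times\PP^{n-2}$ with the K\"ahler form $\omega+\omega'$ and the
volume form $\binom n2dV_X\wedge(\omega')^{n-2}$.  The pullbacks of the
$\varphi_{t,j}$ solve \eqref{eq:flow} on the product, so the pullback of
$\varphi_t$ is a maximal weak solution.  By Fubini's theorem, its Arnold
multiplicity at $(x,y)$ is $\lambda(\varphi_t,x)$.  The counterexample
therefore exists in every dimension $n\ge2$.
\end{remark}

Since Theorem~\ref{thm:bounds} holds at all times and needs no
semipositivity, it also covers cases that are not treated in
\cite{Qin26}.

\begin{corollary}\label{cor:later}
Assume \eqref{eq:initial}.  In each of the following cases, $u=\varphi_t$
satisfies \eqref{eq:sandwich}, so its invariants are given by
Lemma~\ref{lem:SNC}.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.5em]
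\item The class $P$ is nef, $0<t\le\tau_Z$, and $c_i=m_i-2t(1-\eta_i)$.
\item The time $t>0$ is such that
$\alpha_t=\sum_i\min\{m_i,2t\}\{D_i\}$ has nef positive part, and
\[
 \sum_ic_iD_i=\sum_i(m_i-2t)_+D_i+N(\alpha_t).
\]
\end{enumerate}
If $X$ is a surface, \textup{(b)} applies to every $t>0$.
\end{corollary}

\begin{proof}
In case (a), the upper bound is Step~2 above, which did not use
$\theta_P$.  In case (b), the divisor $N(\alpha_t)$ is supported on $D$
by \eqref{eq:domination}, so the $c_i$ are well defined.  By
Theorem~\ref{thm:bounds}(i), the generic Lelong number of $\varphi_t$
along $D_i$ is at least $(m_i-2t)_+$.  Siu's decomposition \cite{Siu74}
then shows that $\omega+\ddc\varphi_t-\sum_i(m_i-2t)_+[D_i]$ is positive.
Its class is $\alpha_t$, so \eqref{eq:domination} and \ref{F:poles} give
the upper bound.

In both cases $c_i\ge(m_i-2t)_+$, and the class
$P'=\{\omega\}-\sum_ic_i\{D_i\}$ is nef.  For $0<\sigma<\min\{1,2t/m\}$
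put $c_i^\sigma=(1-\sigma)c_i+\sigma(1-\sigma)m_i$.  This is a convex
combination of $c_i$ and $(1-\sigma)m_i$, so $c_i^\sigma\ge(m_i-2t)_+$.
The class
\[
 \{\omega\}-\sum_ic_i^\sigma\{D_i\}=(1-\sigma)P'+\sigma^2\{\omega\}
\]
is K\"ahler.  As in Step~3, there is $v\in\PSH(X,\omega)$ with
$v-\sum_ic_i^\sigma\ell_i$ smooth, and Theorem~\ref{thm:bounds}(ii)
applies to it.  Since $c_i^\sigma\to c_i$ as $\sigma\downarrow0$, the
lower bound follows.
\end{proof}

\begin{thebibliography}{BEGZ10}

\bibitem[BG14]{BG14}
R.~J. Berman and H.~Guenancia,
\emph{K\"ahler--Einstein metrics on stable varieties and log canonical
pairs}, Geom. Funct. Anal. \textbf{24} (2014), 1683--1730.

\bibitem[BK07]{BK07}
Z.~B{\l}ocki and S.~Ko{\l}odziej,
\emph{On regularization of plurisubharmonic functions on manifolds},
Proc. Amer. Math. Soc. \textbf{135} (2007), 2089--2093.

\bibitem[Bou04]{Bou04}
S.~Boucksom,
\emph{Divisorial Zariski decompositions on compact complex manifolds},
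Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{37} (2004), 45--76.

\bibitem[BEGZ10]{BEGZ10}
S.~Boucksom, P.~Eyssidieux, V.~Guedj, and A.~Zeriahi,
\emph{Monge--Amp\`ere equations in big cohomology classes},
Acta Math. \textbf{205} (2010), 199--262.

\bibitem[CGP13]{CGP13}
F.~Campana, H.~Guenancia, and M.~P\u{a}un,
\emph{Metrics with cone singularities along normal crossing divisors and
holomorphic tensor fields},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{46} (2013), 879--916.

\bibitem[Cao85]{Cao85}
H.-D. Cao,
\emph{Deformation of K\"ahler metrics to K\"ahler--Einstein metrics on
compact K\"ahler manifolds}, Invent. Math. \textbf{81} (1985), 359--372.

\bibitem[DDL18]{DDL18}
T.~Darvas, E.~Di~Nezza, and C.~H. Lu,
\emph{On the singularity type of full mass currents in big cohomology
classes}, Compos. Math. \textbf{154} (2018), 380--409.

\bibitem[Dem12]{Dem12}
J.-P. Demailly,
\emph{Complex analytic and differential geometry}, online book, 2012.

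\bibitem[DGL26a]{DGL26a}
E.~Di~Nezza, V.~Guedj, and C.~H. Lu,
\emph{Geometric smoothing by the K\"ahler--Ricci flow},
arXiv:2607.08325, 2026.

\bibitem[DGL26b]{DGL26b}
E.~Di~Nezza, V.~Guedj, and C.~H. Lu,
\emph{K\"ahler--Ricci flow: from divisors to cusps},
arXiv:2606.15816, 2026.

\bibitem[DNL17]{DNL17}
E.~Di~Nezza and C.~H. Lu,
\emph{Uniqueness and short time regularity of the weak K\"ahler--Ricci
flow}, Adv. Math. \textbf{305} (2017), 953--993.

\bibitem[Don12]{Don12}
S.~K. Donaldson,
\emph{K\"ahler metrics with cone singularities along a divisor},
Essays in mathematics and its applications, Springer, Heidelberg, 2012,
pp.~49--79.

\bibitem[GZ17]{GZ17}
V.~Guedj and A.~Zeriahi,
\emph{Regularizing properties of the twisted K\"ahler--Ricci flow},
J. Reine Angew. Math. \textbf{729} (2017), 275--304.

\bibitem[Har77]{Har77}
R.~Hartshorne,
\emph{Algebraic geometry}, Graduate Texts in Mathematics, vol.~52,
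Springer, New York, 1977.

\bibitem[Qin26]{Qin26}
X.~Qin,
\emph{Failure of the local decay formula for Arnold multiplicities under
twisted K\"ahler--Ricci flow}, arXiv:2608.30302, 2026.

\bibitem[Siu74]{Siu74}
Y.-T. Siu,
\emph{Analyticity of sets associated to Lelong numbers and the extension
of closed positive currents}, Invent. Math. \textbf{27} (1974), 53--156.

\end{thebibliography}

\end{document}
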